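# Matching Queues with General Reneging: a Product Form on a Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-come, first-served (FCFS) matching queues on an arbitrary compatibility graph, where each type of agent has its own arbitrary patience distribution. In steady state, the ages of the oldest waiting agents of the different types are the positive parts of a random vector whose density is a product of one-dimensional functions on a polyhedral cone. The result also covers skill-based many-server queues with abandonment. A change of variables makes the density log-concave. This yields the exact stability region, a concave program for large-market waiting times, and a polynomial-time approximation scheme. Exact evaluation is #P-hard, as Weiss conjectured.

## 1 Introduction

We consider a market in which agents of finitely many types arrive at random, and a graph specifies which types can be matched. An arriving agent leaves with the compatible agent who has waited longest. If there is none, the agent waits until it is matched or its patience runs out.

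Castro, Nazerzadeh and Yan (2020) solved this model for the N-shaped graph, with exponential patience at one common rate on each side. They asked whether a parsimonious Markovian description survives type-dependent reneging rates. They also asked for a product form on general graphs that is more tractable than one listing the entire queue.

Our main contribution answers both questions and removes the exponential assumption. For every graph and all patience distributions, one number per type is a Markovian state, namely the age of the oldest waiting agent of that type. Theorem 1 gives its steady state law and the exact stability condition. The main idea is to give each *empty* queue a negative age. All interaction between types then reduces to the constraints $x_i+x_j\le0$ along the edges. The resulting law has a hidden convexity, which we use to analyze large markets (Theorem 2) and to determine the complexity of evaluating the system (Theorem 3).

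The generality matters in applications. Blood units expire at a fixed age, riders and drivers tolerate different delays, and some applicants for housing never give up. Our model allows all these behaviors in one system.

**Related work.** The paper connects to three lines of research.

**Product form.** For the ordered list of waiting types, product forms were obtained by Adan, Kleiner, Righter and Weiss (2018) for one-sided systems and by Moyal, Bušić and Mairesse (2021) for general graphs. Adan and Weiss (2014) treated parallel servers. Gardner and Righter (2020) and Comte (2022) relate such results to the order-independent queues of Berezner, Kriel and Krzesinski (1995), and note that exponential abandonment at type-dependent rates fits that framework. These are the closest general results. They keep the whole list as the state and need memoryless patience. Our partial balance equation is an age-resolved version of theirs.

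**Reneging.** Exact results with general patience are classical for a single customer class (Baccelli and Hebuterne, 1981), including state-dependent rates (Brandt and Brandt, 1999). Boxma, David, Perry and Stadje (2011) study a double-sided queue. We know of no such result for general graphs. For those, Talreja and Whitt (2008) study fluid models, and Adan and Weiss (2014) discuss the possible many-server behavior under general abandonment. Jonckheere, Moyal, Ramírez and Soprano-Loto (2023) extend the stability condition of Mairesse and Moyal (2016) to exponential reneging, using max-weight policies. Nguyen and Bušić (2026) treat hypergraphs, with a random fraction of each queue reneging in each period. Our criterion concerns FCFS and arbitrary patience.

**Computation.** The known exact formulas for general graphs take exponential time in the number of types, even without reneging. Weiss (2019) conjectured that the normalizing constant and the matching rates of the one-sided model are #P-hard to compute. He records the same conjecture for the normalizing constant of the symmetric model of Adan and Weiss (2012). We prove these statements.

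**Organization.** Section 2 gives the product form and specializes it to the N-system. Section 3 develops the convex form and its consequences. Section 4 concludes. Proofs not given in the text are in the appendix.

## 2 The General System

The types are the vertices of a finite simple graph $(V,E)$ with no isolated vertex, and $d=|V|$. We write $N(i)$ for the neighbors of $i$, and $N(I)=\bigcup_{i\in I}N(i)$.

While $n$ agents of type $i$ are waiting, type $i$ arrives at rate $\lambda_i(n)$. We assume that $\lambda_i(n)$ is nonincreasing in $n$ and that $\lambda_i:=\lambda_i(0)>0$. Put $\lambda(I)=\sum_{i\in I}\lambda_i$ and $\Lambda=\lambda(V)$. Patience times are independent. For type $i$ they are distributed as $P_i$, with an arbitrary law $G_i$ on $[0,\infty]$, and $S_i(x)=\mathbb P(P_i>x)$.

Three cases are of particular interest.

- **Constant rates.** If $\lambda_i(n)\equiv\lambda_i$, we have the usual matching queue. One-sided systems have $P_i=0$ on one side.
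- **Server pools.** Take $\lambda_j(n)=(s_j-n)^+\mu_j$ and $P_j=\infty$. The waiting agents of type $j$ are then the idle members of a pool of $s_j$ exponential servers of rate $\mu_j$. This is the skill-based queue under FCFS-ALIS (assign longest idle server), with impatient customers.
- **Self-compatible types.** A loop at $i$ is modeled by setting $\lambda_i(n)=0$ for $n\ge1$ and replacing $P_i$ by its minimum with an independent exponential time of rate $\lambda_i$.

### 2.1 State Space Representation

The *detailed state* $\xi$ is the finite set of triples $(i,x,p)$ giving the type, age and patience of the waiting agents, with $x<p$. The types present form an independent set, whose set of neighbors we denote by $N(\xi)$. Let $n_i$ be the number of type $i$ agents in $\xi$.

The system starts empty and regenerates each time an event leaves it empty. We call it *stable* if the mean regeneration cycle is finite. The cycle length has a density, so the state of a stable system converges in total variation to a steady state.

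Our parsimonious state is $A=(A_i)_{i\in V}$. Here $A_i$ is the age of the *head* of queue $i$, that is, its oldest agent, and $A_i=0$ if the queue is empty.

To describe the law of $A$, define

$$H_i(x)=\int_0^xS_i(u)\,du,\qquad c_i(n)=\prod_{k=0}^{n-1}\lambda_i(k),\qquad \Phi_i(h)=\sum_{n\ge0}c_i(n)\frac{h^n}{n!},$$

$$F_i(x)=\begin{cases}e^{\lambda_ix},&x\le0,\\ \Phi_i(H_i(x)),&x\ge0,\end{cases}\qquad f_i=F_i'.$$

For a constant rate, $F_i(x)=\exp(\lambda_i\,\mathbb E\min(x,P_i))$ on the whole line. For a pool, $F_j(x)=(1+\mu_jx)^{s_j}$ when $x\ge0$. Finally, let

$$K=\{x\in\mathbb R^V:\ x_i+x_j\le0\text{ for all }ij\in E\},\qquad Z=\int_K\prod_{i\in V}f_i(x_i)\,dx,$$

and let $\rho_i=\mathbb P(P_i=\infty)\lim_n\lambda_i(n)$.

### 2.2 The Product Form

**Theorem 1.** *The system is stable if and only if*

$$\sum_{i\in I}\rho_i<\lambda(N(I))\quad\text{for every nonempty independent set }I.\tag{1}$$

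*In that case $Z<\infty$. Let $X$ have density*

$$\frac1Z\prod_{i\in V}f_i(x_i),\qquad x\in K.\tag{2}$$

*(i) In steady state, $A$ has the law of $(X_i^+)_{i\in V}$. The system is empty with probability $1/Z$.*

*(ii) Given $A$, the queues are independent in steady state. If $A_i=a>0$, then $k$ agents wait behind the head with probability proportional to $c_i(k+1)H_i(a)^k/k!$. Their ages are i.i.d. with density $S_i/H_i(a)$ on $(0,a)$. For a constant rate, these ages form a Poisson process of intensity $\lambda_iS_i$ on $(0,a)$.*

*(iii) If all rates are constant, $A(t)$ is a Markov process. When the head of queue $i$ leaves at age $a$, the new value of $A_i$ has distribution function $F_i(u)/F_i(a)$, $0\le u\le a$.*

The factor $f_i$ depends only on type $i$, and the graph enters only through $K$. Stability depends on patience only through the atoms at infinity, so patience may have infinite mean.

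The negative coordinates of $X$ are also informative. The next result shows that $W_i=-\max_{j\in N(i)}X_j$ acts as the waiting time offered to type $i$.

**Corollary 1.** *In a stable system, arrivals of type $j$ are matched to waiting agents of type $i\in N(j)$ at long-run rate*

$$\lambda_j\,\mathbb P\Big(X_i=\max_{k\in N(j)}X_k>0\Big).$$

*If type $i$ has a constant rate, the long-run distribution of its time in the system is that of $\min(P_i,W_i^+)$, with $P_i$ independent of $X$. The fraction of its agents who abandon is $\mathbb P(P_i<W_i)$.*

We derive the product form in four steps.

**Step 1.** Let $a_j(\xi)$ be the largest age of a waiting agent compatible with type $j$, or $0$ if there is none. Define

$$w(\xi)=\prod_{i\in V}c_i(n_i)\cdot\exp\Big(-\sum_{j\in V}\lambda_ja_j(\xi)\Big).\tag{3}$$

Let $d\xi$ be the following measure on detailed states. It gives mass one to the empty state $\varnothing$. For given counts $(n_i)$, it is $\prod_i(1/n_i!)$ times the product, over the agents, of $\mathbf 1_{\{0<x<p\}}\,dx\,G_i(dp)$. Write $\omega=w\,d\xi$.

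**Proposition 1.** *The system is stable if and only if $\omega$ is finite. Its steady state is then $\omega$, normalized.*

**Step 2.** Proposition 1 rests on a partial balance equation. Fix a state $\zeta$ and a type $i\notin N(\zeta)$, and put

$$\psi(x)=\sum_{j\in N(i)}\lambda_j\,(x-a_j(\zeta))^+.$$

Adding an agent $(i,x,p)$ to $\zeta$ multiplies the weight by $\lambda_i(n_i)e^{-\psi(x)}$. The added agent is matched at rate $\psi'(x)$, because an arrival of type $j\in N(i)$ chooses it exactly when $x>a_j(\zeta)$. Since $\psi(0)=0$ and $\psi(\infty)=\infty$,

$$\int_0^p\psi'(x)e^{-\psi(x)}\,dx+e^{-\psi(p)}=1\qquad\text{for every }p\in[0,\infty].\tag{4}$$

Multiply (4) by $w(\zeta)\lambda_i(n_i)$. The left side is the flow into $\zeta$ from the matching or abandonment of a type $i$ agent with patience $p$. The right side is the flow out of $\zeta$ from the arrival of such an agent. The balance holds for each $p$ separately, so the patience distribution can be arbitrary.

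**Step 3.** The exponential factor in (3) depends only on the heads. We may therefore integrate out all other agents, and all patience times, one type at a time. A nonempty queue $i$ whose head has age $a$ contributes

$$\sum_{k\ge0}c_i(k+1)\,S_i(a)\frac{H_i(a)^k}{k!}=f_i(a).\tag{5}$$

Suppose the nonempty queues form the independent set $I$. Then $a_i=0$ for $i\in I$, so under $\omega$ the vector $(A_i)_{i\in I}$ has density

$$\prod_{i\in I}f_i(A_i)\prod_{j\notin I}e^{-\lambda_ja_j},\qquad a_j=\max_{i\in N(j)}A_i.$$

**Step 4.** Take independent exponential variables $\mathcal E_j$ of rates $\lambda_j$, and set

$$X_j=\begin{cases}A_j,&j\in I,\\-a_j-\mathcal E_j,&j\notin I.\end{cases}\tag{6}$$

For $j\notin I$, the conditional density of $X_j$ is $e^{\lambda_ja_j}f_j(x_j)$ on $x_j\le-a_j$. This cancels the factor $e^{-\lambda_ja_j}$. So $X$ has density $\prod_if_i(x_i)$ on

$$\Big\{x:\ x_i>0\text{ for }i\in I,\quad x_j\le-\max_{i\in N(j)}x_i^+\text{ for }j\notin I\Big\}.$$

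As $I$ ranges over the independent sets, including the empty one, these regions partition $K$. Hence $\omega$ has total mass $Z$, and we obtain (2).

### 2.3 The N-system

We now use the notation of Castro, Nazerzadeh and Yan. Flexible and inflexible supply arrive at rates $\lambda_1$ and $\lambda_2$. Demand of rate $\mu_1$ accepts only flexible supply, and demand of rate $\mu_2$ accepts both. Demand does not wait. We let the two supply types renege at different rates $\theta_1,\theta_2>0$, so that $H_i(u)=(1-e^{-\theta_iu})/\theta_i$.

Let $\tau=-X_j$, where $j$ is the first demand type. Every supply older than $\tau$ is inflexible. Let $m$ be the number of these, and let $n_1,n_2$ count the flexible and inflexible supplies younger than $\tau$. The two queue lengths are $n_1$ and $m+n_2$.

**Corollary 2.** *Put $\gamma_m=\mu_1+\mu_2+m\theta_2$, $b_0=1$, and $b_m=\frac{\mu_1}{\gamma_m}\prod_{k=1}^m\frac{\lambda_2}{\mu_2+k\theta_2}$ for $m\ge1$. In steady state,*

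$$\pi_{m,n_1,n_2}=\frac{b_m}{Z}\int_0^\infty\gamma_me^{-\gamma_mu}\,\frac{(\lambda_1H_1(u))^{n_1}}{n_1!}\,\frac{(\lambda_2H_2(u))^{n_2}}{n_2!}\,du.$$

When $\theta_1=\theta_2$, sum over $n_1+n_2=n$ and apply the beta integral

$$\int_0^\infty\gamma e^{-\gamma u}\frac1{n!}\Big(\frac{1-e^{-\theta u}}{\theta}\Big)^ndu=\prod_{k=1}^n\frac1{\gamma+k\theta}.\tag{7}$$

The result is exactly the formula in their Theorem 1. Their two-sided formulas also follow from (3). When one side is waiting, the weight is that of a one-sided system. When both sides are waiting, it factors into two single-queue weights.

## 3 Large Markets and Computation

### 3.1 The Convex Form

The density (2) need not be log-concave, since the $S_i$ are arbitrary. It becomes log-concave in the coordinates $y_i=\varphi_i(x_i)$, where $\varphi_i=\log F_i$. Write $\varphi(x)=(\varphi_i(x_i))_{i\in V}$ and $g(y)=\sum_iy_i$. Derivatives below are right derivatives.

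**Proposition 2.** *(a) Each $\varphi_i$ is concave and nondecreasing, and $\varphi_i'(x)\downarrow\rho_i$ as $x\to\infty$.*

*(b) The map $\varphi$ sends $K$ onto the closed convex set*

$$C=\{y:\ y_i\le\varphi_i(-y_j/\lambda_j)\text{ for all ordered pairs }(i,j)\text{ of neighbors}\}.$$

*It sends the measure $\prod_if_i(x_i)\,dx$ on $K$ to $e^{g(y)}dy$ on $C$.*

*(c) $Z<\infty$ if and only if (1) holds.*

By (a), condition (1) holds exactly when there are $T>0$ and $0<\delta\le\min_j\lambda_j$ such that

$$\sum_{i\in I}\varphi_i'(T)\le\lambda(N(I))-\delta\quad\text{for every nonempty independent set }I.\tag{8}$$

### 3.2 Large Markets

Consider the concave program

$$v=\max_{x\in K}L(x),\qquad L(x)=\sum_{i\in V}\varphi_i(x_i).\tag{9}$$

With constant rates, $L(x)=\sum_i\lambda_i\,\mathbb E\min(x_i,P_i)$.

**Theorem 2.** *In a stable system the maximum in (9) is attained, and*

$$\mathbb P(L(X)\le v-s)\le2^de^{-s/2}\qquad\text{for all }s\ge0.$$

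*Suppose that every type has a constant rate or is a pool, and multiply the constant rates and the pool sizes by $n$. For each $\varepsilon>0$, the probability that $X$ is farther than $\varepsilon$ from the set of maximizers of (9) is exponentially small in $n$.*

*If $\varphi_i$ is strictly concave on $[0,\infty)$, all maximizers have the same value of $x_i^+$, and $A_i$ converges to that value in probability.*

Strict concavity holds for pools, and for constant rates when $S_i$ is strictly decreasing. No resource pooling assumption is needed, and some parts of the graph may be overloaded while others are not.

### 3.3 Computation

**Theorem 3.** *(a) Computing $Z$, or the matching rates, is #P-hard under Turing reductions, already for stable one-sided systems with constant rational rates and no reneging. So is computing the normalizing constant of the symmetric model of Adan and Weiss (2012).*

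*(b) For the general system, suppose that $T$ and $\delta$ satisfying (8) are given, and that the $\varphi_i$ and their inverses can be evaluated. There is a randomized algorithm that estimates $Z$ within a factor $1\pm\varepsilon$ with probability at least $3/4$. There is also one that samples $X$ within total variation distance $\varepsilon$. Both use a number of evaluations and arithmetic operations polynomial in $d$, $1/\varepsilon$, $\log(2+\Lambda T)$ and $\log(\Lambda/\delta)$.*

The cost grows only polylogarithmically as the market becomes large or the stability margin shrinks. Sampling $X$ gives additive estimates of all the probabilities in Corollary 1.

For pools, and for constant rates with exponential, deterministic or infinite patience, rational data give $T$ and $\delta$ of polynomial bit length. Indeed, take $\delta=1/(2D)$, where $D$ is a common denominator of the rates, and choose $T$ so that $\varphi_i'(T)-\rho_i\le\delta/d$ for all $i$. The estimate of $Z$ needs only approximate values of the $\varphi_i$. In these cases it is therefore a fully polynomial randomized approximation scheme in the usual sense.

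## 4 Concluding Remarks

We have solved the FCFS matching queue for all graphs and all patience distributions, with a state of one coordinate per type. Two directions remain.

**Other primitives.** The partial balance argument uses memoryless arrivals and, for pools, exponential service at a rate that depends only on the server. We make no claim beyond these assumptions. It would be interesting to know whether (9) still gives the large-market waiting times under renewal arrivals.

**Limiting matching rates.** Corollary 1 gives the matching rates exactly at every market size. Their limits depend on the fluctuations of $X$ around the maximizers of (9), which we have not analyzed.

## Appendix: Additional Results

**Proof of Proposition 1.** Let

$$\kappa(\xi)=\lambda(N(\xi)),\qquad\beta(\xi)=\sum_{i\notin N(\xi)}\lambda_i(n_i).$$

No type in $N(\xi)$ is waiting, so the total arrival rate is $\kappa+\beta$. Both terms are constant between events.

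Call every arrival and every abandonment a *jump*. An unmatched arrival with zero patience is a single jump that leaves the state unchanged. Arrival rates are bounded and each agent abandons at most once, so jumps do not accumulate. Let $Q$ be the transition kernel of the states just after jumps. Let $U(\zeta,\cdot)$ be the expected occupation measure from state $\zeta$ until the next jump.

Let $J_0$ be the flow under $\omega$ of arrivals that join a queue. It is the image of

$$\omega(d\zeta)\,\lambda_i(n_i)\,G_i(dp),\qquad i\notin N(\zeta),\ p>0,$$

under the map that adds $(i,0,p)$ to $\zeta$. Put $J=J_0+\beta\omega$. We show that

$$JU=\omega,\qquad JQ=J.\tag{10}$$

*First identity.* Every nonempty state is uniquely of the form $\eta+t$. Here $\eta$ is a state whose youngest agent has age zero, and $+t$ adds $t$ to all ages. The range is $0\le t<D(\eta)$, where $D(\eta)$ is the least residual patience in $\eta$. Write $d\eta$ for $d\zeta\,G_i(dp)$, summed over $i$, where $\eta=\zeta\cup\{(i,0,p)\}$. Then

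$$d\xi=d\eta\,dt,\qquad J_0=w(\eta)\,d\eta,\qquad w(\eta+t)=w(\eta)e^{-\kappa t}.$$

Start the process from the measure $J$. For finite $t\le D(\eta)$, the mass that reaches $\eta+t$ before its next jump has density

$$w(\eta)e^{-(\kappa+\beta)t}+\int_0^t\beta\,w(\eta+s)\,e^{-(\kappa+\beta)(t-s)}\,ds=w(\eta+t)\tag{11}$$

with respect to $d\eta$. This proves $JU=\omega$ away from $\varnothing$. At $\varnothing$, the measure $J$ has mass $\Lambda$ and the mean holding time is $1/\Lambda$, so the identity holds there too.

*Second identity.* Since $JU=\omega$, the next jumps that are arrivals occur according to $\omega$ weighted by the arrival rates. Those that join a queue contribute $J_0$ to $JQ$. Every other jump leads to a state $\zeta$ through the exit of one agent of some type $i\notin N(\zeta)$. With $\psi$ as in Step 2, there are three cases.

- A waiting agent is matched. This contributes $\omega(d\zeta)\lambda_i(n_i)\,G_i(dp)\,\psi'(x)e^{-\psi(x)}dx$ on $0<x<p$.
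- A waiting agent abandons. By (11), the flow is $w(\eta+D(\eta))\,d\eta$ on $\{D<\infty\}$. Ties between residual patience times form a null set, so the endpoint is $\zeta\cup\{(i,p,p)\}$ for a unique agent. For fixed patience times, the map from the free ages of $\eta$ to the ages of $\zeta$ is piecewise affine with unit Jacobian, and is bijective up to null sets. The contribution is therefore $\omega(d\zeta)\lambda_i(n_i)\,G_i(dp)\,e^{-\psi(p)}$ on $0<p<\infty$.
- An arrival with zero patience is lost. This contributes the preceding expression at $p=0$.

By (4), the three contributions total $\omega(d\zeta)\lambda_i(n_i)$. Summing over $i\notin N(\zeta)$ gives $\beta\omega$, which proves (10).

*Regeneration.* Let $Q_*$ be $Q$ restricted to nonempty destinations. Let $\nu=\sum_{k\ge0}\delta_\varnothing Q_*^k$ be the expected number of visits of the jump chain during one cycle. Then $\nu U$ is the expected occupation measure of a cycle, and its total mass is the mean cycle length.

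By (10), $J=\Lambda\delta_\varnothing+JQ_*$. Iterating gives $J\ge\Lambda\nu$, hence $\omega\ge\Lambda\nu U$. So the system is stable if $\omega$ is finite.

Conversely, suppose the system is stable. The jump chain returns to $\varnothing$ almost surely, so $\nu Q=\nu$. Then $J-\Lambda\nu$ is a nonnegative $\sigma$-finite invariant measure with no mass at $\varnothing$. In any nonempty state $\kappa>0$, so the next jump removes an agent with positive probability. Thus $\varnothing$ is accessible from every state, which forces $J-\Lambda\nu=0$. Hence $\omega=\Lambda\nu U$. This measure is finite and, by regeneration, proportional to the steady state. ∎

**Proof of Proposition 2.** (a) For $x<0$ we have $\varphi_i'(x)=\lambda_i$. For $x\ge0$,

$$\varphi_i'(x)=S_i(x)\,\mathbb E\lambda_i(M_h),\qquad h=H_i(x),\qquad\mathbb P(M_h=n)\propto c_i(n)h^n/n!.$$

The variable $M_h$ increases with $h$ in the likelihood ratio order. So both factors are nonincreasing in $x$, and their product lies in $[0,\lambda_i]$. This gives concavity and monotonicity, and also $\varphi_i(x)\le\lambda_ix$.

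If $\mathbb P(P_i=\infty)=0$, the first factor tends to zero. Otherwise $h\to\infty$. Then $M_h$ tends in probability to the first zero of $\lambda_i(\cdot)$, or to infinity if there is none. In every case $\varphi_i'(x)\to\rho_i$.

(b) By (a), $C$ is closed and convex. It is also *down-closed*: decreasing any coordinates preserves membership.

If $x\in K$ and $ij\in E$, then $x_i\le-x_j\le-\varphi_j(x_j)/\lambda_j$. Applying $\varphi_i$ shows that $\varphi(x)\in C$.

Conversely, for $y_i$ in the range of $\varphi_i$, let $\chi_i(y_i)$ be its least preimage. If $y\in C$, each $y_i$ is in that range, because $i$ has a neighbor. On an edge $ij$, the inequality $y_j>0$ forces $y_i<0$, so we may assume $y_j\le0$. Then $\chi_i(y_i)\le-y_j/\lambda_j=-\chi_j(y_j)$. Thus $\chi(y)\in K$ exactly when $y\in C$, and $\varphi(K)=C$.

Finally, $\chi_i$ sends $e^{y_i}dy_i$ on the range of $\varphi_i$ to $dF_i$. This gives the statement about measures.

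(c) Assume (1), and take $T$ and $\delta$ as in (8). For $x\in K$,

$$L(x)=\int_0^\infty\Big(\sum_{i:\,x_i>u}\varphi_i'(u)-\sum_{j:\,x_j<-u}\lambda_j\Big)du.$$

The set $I_u=\{i:x_i>u\}$ is independent, and each of its neighbors has $x_j<-u$. The integrand is always at most $\Lambda$, and it vanishes for $u>\|x\|_\infty$. For $T<u<\|x\|_\infty$ it is at most $-\delta$. This follows from (8) if $I_u\ne\emptyset$, and otherwise from $\delta\le\min_j\lambda_j$. Since $|\varphi_i(x_i)|\le\Lambda|x_i|$, we obtain

$$L(x)\le2\Lambda T-\delta\|x\|_\infty\ \text{ on }K,\qquad g(y)\le2\Lambda T-\frac\delta\Lambda\|y\|_\infty\ \text{ on }C.\tag{12}$$

So $Z=\int_Ce^g<\infty$.

Now suppose that (1) fails for $I$. For $u>0$, the vector $x(u)=u(\mathbf 1_I-\mathbf 1_{N(I)})$ lies in $K$. By (a), $\varphi_i(u)\ge\rho_iu$, so $L(x(u))\ge0$. The cube $\varphi(x(u))-[0,1]^V$ lies in $C$, and $e^g\ge e^{-d}$ on it. Its coordinates in $N(I)$ tend to $-\infty$ as $u$ grows, so infinitely many of these cubes are disjoint. Hence $Z=\infty$. ∎

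**Proof of Theorem 1.** Steps 3 and 4 show that $\omega$ has total mass $Z$. The stability criterion follows from Propositions 1 and 2(c). Part (i) follows from Step 4 and $w(\varnothing)=1$. Part (ii) is read off from the terms of (5).

For (iii), represent type $i$ by a Poisson process of arrival times marked with patience times. While queue $i$ is nonempty, no neighbor of $i$ is waiting. A type $i$ agent who arrives in such a period cannot be matched before all older agents of its type have left, and until then it has no effect on $A$. We can therefore generate $A$ by reading each process in order of arrival, only as far as needed.

- While queue $i$ is empty, read process $i$ in real time.
- When a new head appears, stop reading at its arrival time. About its patience, observe only whether it has run out so far.
- When the head leaves at time $t$, resume reading. Stop on finding an agent whose patience lasts beyond time $t$, or on reaching time $t$.

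Each reading ends at a stopping time of the process being read, and heads change finitely often in bounded intervals. Apply the strong Markov property inductively over these changes. Given everything observed by time $t$, the unread parts are independent Poisson processes with their original laws. Independently of them and of each other, the heads have patience laws $G_i$ conditioned on exceeding $A_i(t)$. So the law of the future depends only on $A(t)$.

In particular, when a head leaves at age $a$, the ages of the survivors behind it are Poisson with intensity $\lambda_iS_i$ on $(0,a)$. None is older than $u$ with probability $e^{-\lambda_i(H_i(a)-H_i(u))}=F_i(u)/F_i(a)$. ∎

**Proof of Corollary 1.** An arrival of type $j$ takes an agent of type $i$ exactly when $A_i$ is positive and is the largest head age in $N(j)$. Type $j$ then arrives at rate $\lambda_j$. This proves the first claim.

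For the second, construct $X$ by (6) from the steady state $\zeta$. We have $W_i<0$ exactly when $i\in N(\zeta)$, which is when an arrival of type $i$ is matched at once. If $i\notin N(\zeta)$, all neighbors of $i$ have empty queues, so

$$\mathbb P(W_i>x\mid\zeta)=\prod_{j\in N(i)}\mathbb P(a_j(\zeta)+\mathcal E_j>x)=e^{-\psi(x)}.$$

By the renewal reward theorem, the three flows in the proof of Proposition 1, divided by $Z$, are long-run departure rates. For given $\zeta$ and $p$, they give the age at departure the law of $\min(p,W_i)$, with abandonment when $p<W_i$. Integrating over $\zeta$ and $p$ and dividing by $\lambda_i$ completes the proof. ∎

**Proof of Corollary 2.** Let $a$ be the largest age in the system, and $A_1$ the largest age of a flexible supply. By (3) and (6), the pair $(\xi,\tau)$ has weight

$$\lambda_1^{n_1}\lambda_2^{m+n_2}\,\mu_1e^{-\mu_1\tau}e^{-\mu_2a}\,\mathbf 1_{\{\tau>A_1\}}.$$

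Let $m\ge1$, and write $e^{-\mu_2a}=\int_a^\infty\mu_2e^{-\mu_2u}du$. By (7), integrating out the $m$ agents older than $\tau$ gives

$$\int_\tau^\infty\mu_2e^{-\mu_2u}\frac{(\lambda_2(H_2(u)-H_2(\tau)))^m}{m!}\,du=e^{-(\mu_2+m\theta_2)\tau}\prod_{k=1}^m\frac{\lambda_2}{\mu_2+k\theta_2}.$$

The younger agents give $\prod_i(\lambda_iH_i(\tau))^{n_i}/n_i!$. Integrating over $\tau$ yields the formula.

For $m=0$, first integrate over $\tau>a$. This gives $e^{-\gamma_0a}=\int_a^\infty\gamma_0e^{-\gamma_0u}du$. Then integrate out the agents, who are all younger than $u$. ∎

**Proof of Theorem 2.** By (12), $L$ has compact superlevel sets on $K$, so the maximum is attained. Let $y^*$ maximize $g$ on $C$, so that $g(y^*)=v$. We use a scaling argument of the kind used by Kalai and Vempala (2006) in convex optimization. For $t>0$,

$$t^d\int_Ce^{t(g(y)-v)}dy=\int_{t(C-y^*)}e^{g(z)}dz.$$

The right side is nondecreasing in $t$, because $C-y^*$ is convex and contains $0$. Comparing $t=1/2$ with $t=1$ gives

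$$\int_Ce^{(g+v)/2}\,dy\le2^dZ.\tag{13}$$

By Proposition 2(b), this says that $\mathbb Ee^{(v-L(X))/2}\le2^d$. Markov's inequality proves the first claim.

The scaling by $n$ replaces $L$ by $nL$ and preserves (1). By compactness, there is $\gamma>0$ such that $L\le v-\gamma$ at all points of $K$ farther than $\varepsilon$ from the maximizers. The probability of that set is at most $2^de^{-n\gamma/2}$.

Finally, $L$ is constant on the segment between two maximizers, so each $\varphi_i$ is affine along it. If $\varphi_i$ is strictly concave on $[0,\infty)$, the two $i$th coordinates are equal or are both nonpositive. ∎

**Proof of Theorem 3(a).** Consider a stable one-sided system. Supply types have rates $\lambda_i$ and infinite patience. There are $r$ demand types, with rates $\mu_j$ and zero patience. We use two expressions for $Z$, both of familiar form.

Integrating the ordered ages in (3) gives

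$$Z=\sum_{l\ge0}\ \sum_{i_1,\dots,i_l}\ \prod_{k=1}^l\frac{\lambda_{i_k}}{\mu(N(\{i_1,\dots,i_k\}))}.\tag{14}$$

Alternatively, integrate the supply coordinates in (2) and put $u_j=-x_j$. This gives

$$Z=\int_{u>0}\prod_j\mu_je^{-\mu_ju_j}\cdot\exp\Big(\sum_i\lambda_i\min_{j\in N(i)}u_j\Big)\,du.$$

Split this integral according to the decreasing order $\sigma$ of the $u_j$, and integrate over the consecutive gaps. Let $D_k=\{\sigma_1,\dots,\sigma_k\}$ and $\mathcal U(D)=\{i:N(i)\subseteq D\}$. Then

$$Z=\prod_j\mu_j\cdot\sum_\sigma\prod_{k=1}^r\frac1{\mu(D_k)-\lambda(\mathcal U(D_k))}.\tag{15}$$

We reduce from counting perfect matchings, which is #P-complete (Valiant, 1979). Let $\mathcal H$ be a graph with $2q$ vertices and $h\ge1$ edges. Build the following system.

- Each vertex of $\mathcal H$ is a demand type of rate $1$.
- There is one further demand type $0$, of integer rate $a\ge1$.
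- Each edge of $\mathcal H$ is a supply type of rate $t$, compatible with its two endpoints and with type $0$.

The system is stable for $0<t<1/h$. By (14),

$$Z(a,t)=\sum_{l\ge0}z_l(a)t^l,\qquad z_l(a)=\sum_{e_1,\dots,e_l}\ \prod_{k=1}^l\frac1{a+|e_1\cup\dots\cup e_k|}.$$

A term of the rational function $z_q$ has a pole at $a=-2q$ exactly when $e_1,\dots,e_q$ is an ordered perfect matching. If $\mathcal H$ has $M$ perfect matchings, the residue there is

$$q!\,M\prod_{k=1}^{q-1}\frac1{2k-2q}=\frac{qM}{(-2)^{q-1}}.$$

It remains to recover $z_q$ from values of $Z$. Fix $a$. Each denominator in (15) has the form $b-te$, with $b\in\{1,\dots,2q\}\cup\{a,\dots,a+2q\}$ and $e\in\{0,\dots,h\}$. Within one term the values of $b$ are distinct. Let $R(t)$ be the product of $b-te$ over all these pairs $(b,e)$. Then $R(t)Z(a,t)$ is a polynomial of degree at most $(4q+1)h$.

We interpolate this polynomial from rational values of $t$ in $(0,1/h)$. Since $R(0)\ne0$, power series division then gives $z_q(a)$. Next, $z_q(a)\prod_{k=2}^{2q}(a+k)^q$ is a polynomial in $a$ of degree at most $2q^2$. A second interpolation determines it, and hence determines $M$. All numbers involved have polynomial bit length, so computing $Z$ is #P-hard.

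Demand of type $0$ is lost exactly when the system is empty. Its matching rates therefore sum to $a(1-1/Z)$, and computing them is also #P-hard.

The symmetric model of Adan and Weiss (2012) takes frequencies $\lambda$ and $\mu$, each summing to one. It requires $\lambda(\mathcal U(D))<\mu(D)$ for all proper nonempty sets $D$. Up to an explicit factor, its normalizing constant is the reciprocal of

$$\sum_\sigma\prod_{k=1}^{r-1}\frac1{\mu(D_k)-\lambda(\mathcal U(D_k))}.\tag{16}$$

Given a stable one-sided system, rescale time so that $\sum_j\mu_j=1$. Add a supply type of frequency $c=1-\sum_i\lambda_i>0$ that is compatible with every demand type. This type belongs to no $\mathcal U(D)$ with $D$ proper. So we have a valid symmetric instance, and by (15) its sum (16) equals $cZ/\prod_j\mu_j$. ∎

**Proof of Theorem 3(b).** We use two standard results. Suppose that a convex body in $\mathbb R^d$ is given by a weak membership oracle, contains a known ball of radius $r_0$, and lies in a known ball of radius $R_0$. Then:

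- A linear function can be maximized over it to a given accuracy in polynomial time (Grötschel, Lovász and Schrijver, 1988).
- Its volume can be estimated within a factor $1\pm\varepsilon$, and a point can be sampled within total variation distance $\varepsilon$ of uniform. The time is polynomial in $d$, $1/\varepsilon$, $\log(R_0/r_0)$ and the logarithm of the inverse failure probability (Dyer, Frieze and Kannan, 1991).

Let $C(t)=\{y\in C:g(y)\ge t\}$. Membership is tested by evaluating the $\varphi_i$. Approximate values suffice for a weak oracle: if all constraints of $C$ hold within $\tau$ at $y$, then $y-\tau\mathbf 1\in C$.

By (12), we have $0\le v\le2\Lambda T$, and $\|y\|_\infty\le(\Lambda/\delta)(2\Lambda T+|t|)$ on $C(t)$. The body $C(-1)$ contains the cube $[-1/d,0]^V$. So we can find $\hat y\in C$ with $g(\hat y)\ge v-\varepsilon$.

Put $t_k=g(\hat y)-k\varepsilon$ and $k_0=\lceil(2/\varepsilon)\log(2^d/\varepsilon)\rceil$, and define

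$$\hat f=\sum_{k=1}^{k_0}(e^{t_k}-e^{t_{k+1}})\,\mathbf 1_{C(t_k)}.$$

The sum telescopes, and $v\le t_1+2\varepsilon$. Hence, on $C$,

$$e^{g-2\varepsilon}-\min(e^g,e^{t_{k_0}})\le\hat f\le e^g.$$

By (13) and the choice of $k_0$,

$$\int_C\min(e^g,e^{t_{k_0}})\le\int_Ce^{(g+t_{k_0})/2}\le2^de^{-k_0\varepsilon/2}Z\le\varepsilon Z.$$

Therefore $0\le\int_C(e^g-\hat f)\le3\varepsilon Z$.

Each $C(t_k)$ contains the cube $\hat y-[0,\varepsilon/d]^V$ and satisfies the outer bound above, so the cited algorithms apply to it. Estimating the $k_0$ volumes gives $\int\hat f$, and hence $Z$, within a factor $1\pm O(\varepsilon)$.

To sample, choose $k$ with probability proportional to $e^{t_k}-e^{t_{k+1}}$ times the estimated volume of $C(t_k)$. Draw $y$ almost uniformly from $C(t_k)$, and return $(\chi_i(y_i))_{i\in V}$. By Proposition 2(b), the total variation error is $O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎
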